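\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
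\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ra}{\rightarrow}
\numberwithin{equation}{section}

\begin{document}
\title[Length hearts and recollements]{Length hearts and recollements for piecewise hereditary algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Vit\'oria showed that, over a piecewise hereditary algebra, every bounded t-structure with length heart is induced from a recollement by derived categories of piecewise hereditary algebras, one of which is a division ring. We give a short proof over an arbitrary field. The recollement is generated by the socle of a longest uniserial object in a suitable part of the heart. Neither the correspondence between length hearts and silting objects nor the classification of hereditary categories with a tilting object is needed.
\end{abstract}
\maketitle

\section{Introduction}

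Beilinson, Bernstein and Deligne (\cite{BBD}) showed that t-structures on the two outer terms of a recollement induce a t-structure on the middle term. It is natural to ask which t-structures on the derived category of a finite dimensional algebra arise in this way from smaller algebras. Liu and Vit\'oria (\cite[Theorem 6.3]{LV}) proved that, if the algebra $A$ is piecewise hereditary, every bounded t-structure in $\Dcal^b(A)$ with length heart is induced from a recollement by $\Dcal^b(B)$ and $\Dcal^b(C)$, with $B$ piecewise hereditary and $C$ a division ring.

Their proof has two parts. The first finds a simple object of the heart which is exceptional and orthogonal to the other simple objects. For this the heart is identified with a module category, by a theorem of Keller--Nicol\'as and Koenig--Yang proved with dg and $A_\infty$ methods (see \cite{KY}). This module category is then shown to be directed, using the Happel--Reiten classification (\cite{HR}) and the Happel--Ringel lemma (\cite{HRi}). The second part identifies the perpendicular category of the chosen object. It is quoted from Angeleri H\"ugel, Koenig and Liu (\cite{AKL1,AKL2}), who treat hereditary and canonical algebras separately.

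Later work offers other routes to both parts. One can pass from the heart to a silting object by \cite{KY}, order its summands into an exceptional sequence following Aihara and Iyama (\cite[Proposition 3.11]{AI}), and obtain a recollement from an exceptional Ext-projective object following Sun (\cite[Section 2.6]{S}). For hereditary algebras, Iyama and Jin (\cite[Proposition 3.14]{IJ}) order the simple objects themselves, again by way of silting objects. Perpendicular categories are revisited by Dai and Fu (\cite{DF}) and by Aihara (\cite{A}), in both cases through the classification. Dai and Fu also show, by reduction techniques, that a hereditary category has a tilting object once its derived category has a simple-minded collection with acyclic Ext-quiver.

In this paper we prove the theorem using only the formalism of \cite{BBD} and basic homological algebra. Applying the cohomology functor of the t-structure to a complex of projective modules shows that Loewy lengths in the heart are bounded. So there is a longest uniserial object built from the simple objects lying in the lowest shift of the hereditary category, and its socle is the simple object we need. This replaces all three theorems used in the first part. Repeating the argument orders all the simple objects into an exceptional sequence. The perpendicular category therefore comes with explicit generators, and universal extensions turn these into a tilting object, with no distinction of cases.

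The plan of splitting off one simple object in the lowest shift, and the final check of compatibility, are taken from \cite{LV}. Estimating Loewy length along the construction of a complex is a familiar device (see \cite{ABIM}), and the link between bounded Loewy length and projective objects goes back to Gabriel (see \cite[Section 4.2]{BB}). The arguments of section 4 are also known: they come from Bondal (\cite{Bo}), from Happel's tilting theory (\cite{H,HRS}), and from the universal extensions of Bongartz, Dlab--Ringel and Hille--Perling (\cite{Bon,DR,HP}; compare \cite{DF}). We write them out so that the proof is complete. Our contribution is the argument of section 3, and the observation that after it these elementary tools suffice.

Section 2 collects standard facts. In section 3 we order the simple objects of a length heart, and in section 4 we describe the subcategory generated by an exceptional sequence. The theorem is deduced in section 5.

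\section{Preliminaries}

We work over an arbitrary field $\K$. Algebras are finite dimensional, categories and functors are $\K$-linear, and $\Dcal^b(A)$ is the bounded derived category of finite dimensional right $A$-modules. For a class $\Scal$ of objects in a triangulated category $\Dcal$, let $\thick(\Scal)$ be the smallest thick subcategory containing it. The subcategory
\[
\Scal^\perp=\{Z\in\Dcal:\Hom(S,Z[k])=0\text{ for all }S\in\Scal,\ k\in\Z\}
\]
is thick and equals $\thick(\Scal)^\perp$. By the five lemma, a triangle functor which is bijective on $\Hom(S,S'[k])$ for all $S,S'\in\Scal$ and $k\in\Z$ is fully faithful on $\thick(\Scal)$.

\subsection{Recollements}
A \emph{recollement} is a diagram of triangle functors
\begin{equation}\label{rec}
\xymatrix@C=4em{\Ycal\ar[r]|{i_*}&\Dcal\ar@<2ex>[l]^{i^!}\ar@<-2ex>[l]_{i^*}\ar[r]|{j^*}&\Xcal\ar@<2ex>[l]^{j_*}\ar@<-2ex>[l]_{j_!}}
\end{equation}
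in which $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, $i_*$, $j_!$ and $j_*$ are fully faithful, $j^*i_*=0$, and the adjunction maps give triangles
\[
j_!j^*Z\ra Z\ra i_*i^*Z\ra j_!j^*Z[1],\qquad i_*i^!Z\ra Z\ra j_*j^*Z\ra i_*i^!Z[1].
\]
A thick subcategory $\Ecal$ is \emph{right admissible} if every $Z\in\Dcal$ lies in a triangle $X\ra Z\ra Z'\ra X[1]$ with $X\in\Ecal$ and $Z'\in\Ecal^\perp$.

\begin{lemma}[\cite{BBD} 1.4.4]\label{ttf}
If $\Xcal$ and $\Ycal=\Xcal^\perp$ are both right admissible in $\Dcal$, there is a recollement \eqref{rec} in which $j_!$ and $i_*$ are the inclusions.
\end{lemma}

Here the triangles for $\Xcal$ define $j^*$ and $i^*$, those for $\Ycal$ define $i^!$, and $j_*$ is the inverse of the equivalence $\Ycal^\perp\ra\Xcal$ given by $j^*$.

\subsection{t-structures}
Let $T=(\Dcal^{\leq0},\Dcal^{\geq0})$ be a t-structure, with heart $\Acal$ and cohomological functors $H^k_T\colon\Dcal\ra\Acal$ (\cite[1.3]{BBD}). Short exact sequences in $\Acal$ correspond to triangles with terms in $\Acal$. For $X,Y\in\Acal$ we have $\Ext^1_\Acal(X,Y)=\Hom(X,Y[1])$ and $\Hom(X,Y[k])=0$ for $k<0$.

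If $T$ is bounded, each $Z\in\Dcal$ has finitely many nonzero $H^k_T(Z)$ and is an iterated extension of the objects $H^k_T(Z)[-k]$. Suppose also that $\Acal$ is a \emph{length category}, meaning that all its objects have finite length. Then the simple objects $S$ of $\Acal$ generate $\Dcal$ as a thick subcategory, and $\Dcal^{\leq0}$ is the extension closure of the objects $S[k]$ with $k\geq0$.

Given a recollement \eqref{rec} and t-structures in $\Xcal$ and $\Ycal$, the \emph{induced} t-structure in $\Dcal$ has aisle $\{Z: j^*Z\in\Xcal^{\leq0},\ i^*Z\in\Ycal^{\leq0}\}$. A t-structure is \emph{compatible} with the recollement if $j_!j^*\Dcal^{\leq0}\subset\Dcal^{\leq0}$. By \cite[Proposition 1.4.12]{BBD}, a t-structure is induced if and only if it is compatible.

\subsection{Piecewise hereditary algebras}
An algebra $A$ is \emph{piecewise hereditary} if $\Dcal^b(A)$ is triangle equivalent to $\Dcal^b(\Hcal)$ for an abelian category $\Hcal$ which is \emph{hereditary}, i.e.\ has $\Ext^2_\Hcal=0$. We then identify the two categories. Every object is a finite direct sum of shifts of objects of $\Hcal$, the subcategory $\Hcal$ is closed under extensions, and
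\begin{equation}\label{her}
\Hom(M,N[k])=0\qquad\text{for }M,N\in\Hcal\text{ and }k\neq0,1.
\end{equation}
Hence $\bigoplus_k\Hom(X,Y[k])$ is finite dimensional for all $X,Y\in\Dcal^b(A)$. Taking $X=Y=A/\rad A$ shows that $A$ has finite global dimension.

The next lemma is well known (see \cite{Br} and \cite[Section 1]{S}).

\begin{lemma}\label{wide}
Let $\Hcal$ be hereditary and $\Ecal$ a thick subcategory of $\Dcal^b(\Hcal)$. Then $\Hcal'=\Hcal\cap\Ecal$ is a hereditary abelian category and $\Ecal\simeq\Dcal^b(\Hcal')$.
\end{lemma}

\begin{proof}
The cone of a map $f$ in $\Hcal$ is $\Coker f\oplus(\Ker f)[1]$. So $\Hcal'$ is closed under kernels and cokernels, as well as extensions. It is thus abelian, with the same $\Hom$ and $\Ext^1$ as $\Hcal$. An abelian category is hereditary exactly when all the functors $\Ext^1(-,N)$ take monomorphisms to surjections, and this property passes from $\Hcal$ to $\Hcal'$. The functor $\Dcal^b(\Hcal')\ra\Dcal^b(\Hcal)$ is therefore bijective on all $\Ext$ groups, hence fully faithful. Its image consists of the finite direct sums of shifts of objects of $\Hcal'$, and so equals $\Ecal$.
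\end{proof}

An object $E$ is \emph{exceptional} if $\End(E)$ is a division ring and $\Hom(E,E[k])=0$ for $k\neq0$. A sequence $(E_1,\dots,E_m)$ of exceptional objects is an \emph{exceptional sequence} if $E_i\in E_j^\perp$ whenever $i<j$.

\section{Simple objects in length hearts}

In this section we bound the Loewy lengths in a length heart, and use the bound to order its simple objects.

The \emph{Loewy length} $\ell(X)$ of an object in a length category is the least number of factors in a filtration of $X$ with semisimple factors. It does not increase on passing to subobjects, quotients or finite direct sums of copies of $X$. It satisfies $\ell(Y)\leq\ell(X)+\ell(Z)$ whenever $X\ra Y\ra Z$ is exact. A nonzero object is \emph{uniserial} if its subobjects form a chain, and then its Loewy length equals its length.

\begin{lemma}\label{loewy}
Let $A$ be an algebra of finite global dimension and $T$ a bounded t-structure in $\Dcal^b(A)$ with length heart $\Acal$. Then $\Acal$ has finitely many simple objects up to isomorphism, and every $Z\in\Acal$ satisfies
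\[
\ell(Z)\leq\sum_{k\in\Z}\ell\bigl(H^k_T(A)\bigr)<\infty .
\]
\end{lemma}

\begin{proof}
The sum is finite because $T$ is bounded. Represent $Z$ by a bounded complex $P$ of finitely generated projective modules, and let $\sigma_kP$ be the subcomplex formed by the terms in degrees $\geq k$. Applying $H^0_T$ to the triangle $\sigma_{k+1}P\ra\sigma_kP\ra P^k[-k]\ra\sigma_{k+1}P[1]$ gives an exact sequence
\[
H^0_T(\sigma_{k+1}P)\longrightarrow H^0_T(\sigma_kP)\longrightarrow H^{-k}_T(P^k).
\]
Its last term is a summand of a finite direct sum of copies of $H^{-k}_T(A)$. Its middle term is $0$ for $k\gg0$ and $Z$ for $k\ll0$. Descending induction on $k$ gives the inequality. It also shows that each composition factor of $Z$ is among the finitely many composition factors of $\bigoplus_kH^k_T(A)$.
\end{proof}

\begin{proposition}\label{order}
Let $A$ be a piecewise hereditary algebra and $T$ a bounded t-structure in $\Dcal^b(A)$ with length heart $\Acal$. Then the simple objects of $\Acal$, taken up to isomorphism, can be ordered into an exceptional sequence.
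\end{proposition}

\begin{proof}
Let $\Sigma$ be a nonempty set of pairwise non-isomorphic simple objects. It is finite by Lemma \ref{loewy}. It suffices to find $S\in\Sigma$ such that
\begin{equation}\label{goal}
\Hom(S,S'[k])=0\qquad\text{for all }S'\in\Sigma\text{ and }k>0.
\end{equation}
Indeed, these spaces always vanish for $k<0$, and Schur's lemma deals with $k=0$. So $S$ is exceptional and $\Sigma\setminus\{S\}\subset S^\perp$, and we can put $S$ last and continue with $\Sigma\setminus\{S\}$.

Each object of $\Sigma$ is indecomposable, hence lies in some $\Hcal[l]$. Replacing $\Hcal$ by a shift, we may assume that the least $l$ which occurs is $0$. Put $\Sigma_0=\Sigma\cap\Hcal$. By Lemma \ref{loewy}, among the uniserial objects of $\Acal$ with all composition factors in $\Sigma_0$ there is one of maximal length, say $U$. Let $S\in\Sigma_0$ be its socle. Here and below, subobjects and quotients are taken in $\Acal$.

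By \eqref{her} and the minimality of the shift, \eqref{goal} can only fail for $k=1$ and $S'\in\Sigma_0$. Suppose that $0\neq\xi\in\Hom(S,S'[1])$ for such an $S'$. The object $U/S$ is an iterated extension of objects of $\Sigma_0$, so it lies in $\Hcal$, and we have an exact sequence
\[
\Hom(U,S'[1])\longrightarrow\Hom(S,S'[1])\longrightarrow\Hom(U/S,S'[2])=0.
\]
Hence there is an extension $0\ra S'\ra U'\ra U\ra0$ in $\Acal$ whose pullback along $S\subset U$ has class $\xi$. A simple subobject of $U'$ other than $S'$ would map isomorphically onto $S$ and split this pullback. So every nonzero subobject of $U'$ contains $S'$. As $U'/S'\cong U$ is uniserial, so is $U'$. This contradicts the choice of $U$.
\end{proof}

\section{Subcategories generated by exceptional sequences}

In this section $A$ is piecewise hereditary, $\Dcal=\Dcal^b(A)=\Dcal^b(\Hcal)$, and $\Ecal=\thick(E_1,\dots,E_m)$ for an exceptional sequence $(E_1,\dots,E_m)$ in $\Dcal$. Each $E_i$ is indecomposable, so after shifting it we may assume that $E_i\in\Hcal$. We argue by induction on $m$, starting from the trivial case $m=0$, and write
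\[
E=E_m,\qquad\Ecal'=\thick(E_1,\dots,E_{m-1})\subset E^\perp .
\]

\begin{lemma}[cf.\ \cite{Bo} Theorem 3.2]\label{adm}
The subcategory $\Ecal$ is right admissible.
\end{lemma}

\begin{proof}
Let $Z\in\Dcal$. Bases of the spaces $\Hom(E[k],Z)$ over the division ring $\End(E)$ define a map $X\ra Z$, where $X$ is a finite direct sum of shifts of $E$. Every functor $\Hom(E[k],-)$ takes this map to a bijection, so its cone $Z'$ lies in $E^\perp$. By induction there is a triangle $X'\ra Z'\ra Z''\ra X'[1]$ with $X'\in\Ecal'$ and $Z''\in(\Ecal')^\perp$. Since $X'$ and $Z'$ lie in $E^\perp$, so does $Z''$, and thus $Z''\in\Ecal^\perp$. By the octahedral axiom, the cone of $Z\ra Z''$ is an extension of $X'[1]$ by $X[1]$, so it lies in $\Ecal$.
\end{proof}

\begin{lemma}[cf.\ \cite{DR,HP}]\label{rigid}
There is $V\in\Hcal$ with $\Ext^1(V,V)=0$ and $\thick(V)=\Ecal$.
\end{lemma}

\begin{proof}
Let $V'$ be such an object for $\Ecal'$. A $\K$-basis of $\Ext^1(V',E)$ defines an exact sequence
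\[
0\longrightarrow E^{\oplus d}\longrightarrow W\longrightarrow V'\longrightarrow0
\]
in $\Hcal$ whose connecting map $\Hom(E^{\oplus d},E)\ra\Ext^1(V',E)$ is surjective. As $\Ext^1(E,E)=0$, this gives $\Ext^1(W,E)=0$. As $\Ext^1(V',V')=0=\Ext^1(E,V')$, we also have $\Ext^1(W,V')=0$. So for $V=W\oplus E$ the functor $\Ext^1(V,-)$ vanishes on $E$ and $V'$, hence on $W$ and on $V$. Finally, $\thick(V)=\thick(V',E)=\Ecal$.
\end{proof}

\begin{proposition}\label{tilt}
For any $V$ as in Lemma \ref{rigid}, the algebra $B=\End(V)$ is piecewise hereditary and $\Ecal\simeq\Dcal^b(B)$.
\end{proposition}

\begin{proof}
The functor $\Hom(V,-)$ identifies $\add V$ with the category $\proj B$ of finitely generated projective $B$-modules. Consider the resulting triangle functor
\[
F\colon\Kcal^b(\proj B)\simeq\Kcal^b(\add V)\longrightarrow\Dcal^b(\Hcal)
\]
on the bounded homotopy category. It sends $B$ to $V$, and it is fully faithful because $\Hom(V,V[k])=0$ for $k\neq0$. Since idempotents split in $\Kcal^b(\proj B)$, its image is $\thick(V)=\Ecal$.

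For $P\in\Kcal^b(\proj B)$, the usual cohomology is $H^k(P)\cong\Hom(V,FP[k])$. Now $FP$ is a direct sum of shifts of objects of $\Hcal\cap\Ecal$. By \eqref{her}, $P$ is therefore a direct sum of complexes each of which has its cohomology in two consecutive degrees. Apply this to the part $P=(P^{-2}\ra P^{-1}\ra P^0)$ of a projective resolution of a $B$-module $N$. Its cohomology lies in degrees $-2$ and $0$, so each summand has its cohomology in just one of these degrees. The sum of those concentrated in degree $0$ is isomorphic to $N$ in $\Dcal^b(B)$. Thus $\Kcal^b(\proj B)$ contains all finite dimensional modules, and $\Dcal^b(B)\simeq\Kcal^b(\proj B)\simeq\Ecal$. By Lemma \ref{wide}, $B$ is piecewise hereditary.
\end{proof}

\section{Inducing t-structures with length hearts}

We now put the two previous sections together.

\begin{theorem}[\cite{LV} Theorem 6.3]\label{main}
Let $A$ be a nonzero piecewise hereditary algebra over a field $\K$, and let $T$ be a bounded t-structure in $\Dcal^b(A)$ with length heart. There are piecewise hereditary algebras $B$ and $C$, with $C$ a division ring over $\K$, and a recollement
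\[
\xymatrix@C=4em{\Dcal^b(B)\ar[r]|{i_*}&\Dcal^b(A)\ar@<2ex>[l]^{i^!}\ar@<-2ex>[l]_{i^*}\ar[r]|{j^*}&\Dcal^b(C)\ar@<2ex>[l]^{j_*}\ar@<-2ex>[l]_{j_!}}
\]
with which $T$ is compatible. In particular, $T$ is induced from this recollement.
\end{theorem}

\begin{proof}
By Proposition \ref{order}, the simple objects of the heart form an exceptional sequence $(S_1,\dots,S_n)$. Put
\[
\Xcal=\thick(S_n),\qquad\Ycal=\thick(S_1,\dots,S_{n-1})\subset\Xcal^\perp .
\]
Both are right admissible by Lemma \ref{adm}. For $Z\in\Xcal^\perp$, take a triangle $Y\ra Z\ra Z'\ra Y[1]$ with $Y\in\Ycal$ and $Z'\in\Ycal^\perp$. Then $Z'\in\Xcal^\perp\cap\Ycal^\perp$, which is zero since the $S_i$ generate $\Dcal^b(A)$. So $\Ycal=\Xcal^\perp$, and Lemma \ref{ttf} gives a recollement of $\Dcal^b(A)$ by $\Ycal$ and $\Xcal$. By Proposition \ref{tilt}, $\Ycal\simeq\Dcal^b(B)$ and $\Xcal\simeq\Dcal^b(C)$ with $B$ and $C$ piecewise hereditary. For $\Xcal$ we may take $V$ to be a shift of $S_n$, so that $C=\End(S_n)$ is a division ring.

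The triangle functor $j_!j^*$ fixes $S_n$ and annihilates $S_1,\dots,S_{n-1}$. It therefore preserves the extension closure of the objects $S_i[k]$ with $k\geq0$, which is the aisle of $T$.
\end{proof}

The characterisation of length hearts in \cite{LV} follows. The extra step is a known general fact about recollements (\cite[Proposition 3.9]{LV}; see also \cite{S}), whose short proof we include.

\begin{corollary}[\cite{LV} Corollary 6.4]
A bounded t-structure over a nonzero piecewise hereditary algebra has a length heart if and only if it is induced from t-structures with length hearts along a recollement as in Theorem \ref{main}.
\end{corollary}

\begin{proof}
By the theorem, it is enough to show that the heart $\Acal$ of an induced t-structure is a length category if and only if the outer hearts $\Acal_\Xcal$ and $\Acal_\Ycal$ are. By \cite[1.4.16--1.4.18]{BBD}, $\Acal_\Ycal$ is identified with a Serre subcategory of $\Acal$, with quotient functor $j^*\colon\Acal\ra\Acal_\Xcal$, and each object of $\Acal$ has a largest subobject and a largest quotient in $\Acal_\Ycal$. Finite length passes to Serre subcategories and quotient categories, which gives one direction.

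For the other, let $Z_0,Z_1,\dots$ be a monotone chain of subobjects of $Z\in\Acal$. After discarding finitely many terms, $j^*Z_k$ is constant. If the chain ascends, the $Z_k/Z_0$ lie in the largest subobject of $Z/Z_0$ belonging to $\Acal_\Ycal$. If it descends, the $Z_0/Z_k$ are quotients of the largest quotient of $Z_0$ belonging to $\Acal_\Ycal$. In both cases their lengths are bounded, so the chain is eventually constant. Hence $Z$ has finite length.
\end{proof}

\begin{remark}
In Theorem \ref{main}, $B$ is the zero algebra exactly when $n=1$. The sequence may also be cut at any other place: for $0<r<n$, the same proof shows that $T$ is compatible with a recollement by $\thick(S_1,\dots,S_r)$ and $\thick(S_{r+1},\dots,S_n)$, both derived categories of piecewise hereditary algebras.
\end{remark}

\begin{example}
Lemma \ref{loewy} is the step which uses the projective $A$-modules, and heredity alone cannot replace it. Let $\Hcal$ be the category of finite dimensional $\K[x]$-modules on which $x$ acts nilpotently. It is a hereditary length category with finite dimensional $\Hom$ and $\Ext^1$ spaces. The uniserial objects $\K[x]/(x^m)$ have unbounded length, and the unique simple object has a self-extension. So the conclusion of Proposition \ref{order} fails for the standard t-structure in $\Dcal^b(\Hcal)$.
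\end{example}

\end{document}
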